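\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ext}{{\rm ext}}
\newcommand{\Oe}{\Omega^{\rm ext}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathsf d}
\newcommand{\e}{\mathbf e}
\newcommand{\fre}{\mathfrak e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[An isochoric inequality for the Robin bi-Laplacian]{An isochoric inequality for the perturbed Robin bi-Laplacian in the exterior of a convex planar set}
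\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Robin bi-Laplacian with tension in the exterior of a bounded planar set. We prove that, among convex $C^2$-smooth sets of given area, the disk is the unique maximizer of the lowest eigenvalue, for every non-negative tension and every negative boundary parameter. This replaces the pointwise curvature bound in a theorem of Lotoreichik by an area constraint and removes all restrictions on the parameters. We also answer two questions from his paper. The ground state in the exterior of a disk is always simple and radial. The analogous inequality under fixed perimeter is false: without tension and at weak coupling it is reversed for every simply-connected set other than the disk.
\end{abstract}
\maketitle

\section{Introduction}
The Robin bi-Laplacian models a plate whose edge responds elastically. On bounded domains it was introduced by Chasman and Langford~\cite{CL} and by Buoso and Kennedy~\cite{BK}, and on exterior domains by Lotoreichik~\cite{L}. Our aim is to optimize its lowest eigenvalue in the exterior setting under the two classical constraints, fixed area and fixed perimeter.

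Let $\Omega\subset\R^2$ be a bounded simply-connected $C^2$-smooth domain and let $\Oe:=\R^2\setminus\overline\Omega$. For $\tau\ge0$ and $\gamma<0$ consider the quadratic form
\[
H^2(\Oe)\ni u\mapsto\int_{\Oe}\big(|D^2u|^2+\tau|\nabla u|^2\big)\dd x+\gamma\int_{\p\Omega}|u|^2\dd s ,
\]
where $|D^2u|$ is the Hilbert--Schmidt norm of the Hessian. By~\cite[Sec.~2]{L}, this form defines a self-adjoint operator in $L^2(\Oe)$ with essential spectrum $[0,\infty)$ and with a lowest eigenvalue $\lambda_1^{\tau,\gamma}(\Oe)<0$.

Let $\cB$ be a disk of radius $R$. The main theorem of~\cite{L} states that $\lambda_1^{\tau,\gamma}(\Oe)\le\lambda_1^{\tau,\gamma}(\cB^\ext)$ if $\Omega$ is convex, the curvature of $\p\Omega$ is at most $1/R$, and $\cB^\ext$ has a radial ground state. The last hypothesis is verified there for $\tau\ge R^{-2}$. Our main result is the following.

\begin{thm}\label{thm:main}
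Let $\tau\ge0$ and $\gamma<0$. Let $\Omega\subset\R^2$ be a bounded convex $C^2$-smooth domain with $|\Omega|\ge|\cB|$. Then
\[
\lambda_1^{\tau,\gamma}(\Oe)\le\lambda_1^{\tau,\gamma}(\cB^\ext),
\]
with equality if and only if $\Omega$ and $\cB$ are congruent.
\end{thm}

A convex set with curvature at most $1/R$ contains a disk of radius $R$ by Blaschke's rolling theorem, so Theorem~\ref{thm:main} contains the result of~\cite{L}. That paper asks whether the ground state for the disk can fail to be radial, and whether the inequality holds under fixed perimeter. Both answers are negative.

\begin{thm}\label{thm:radial}
For all $\tau\ge0$, $\gamma<0$ and $R>0$ the eigenvalue $\lambda_1^{\tau,\gamma}(\cB^\ext)$ is simple and its eigenfunction is radial.
\end{thm}

\begin{thm}\label{thm:per}
Let $\Omega$ be a bounded simply-connected $C^2$-smooth domain, not a disk, with $|\p\Omega|=|\p\cB|$. Then there is $\gamma_0<0$ such that
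$\lambda_1^{0,\gamma}(\Oe)>\lambda_1^{0,\gamma}(\cB^\ext)$ for all $\gamma\in(\gamma_0,0)$.
\end{thm}

Thus the area in Theorem~\ref{thm:main} cannot be replaced by the perimeter.

The test function in~\cite{L} depends only on the distance to $\Omega$. Its energy contains the square of the curvature, which the area does not control. We replace the normals to $\p\Omega$ by a family of oblique rays, found by solving a periodic differential equation. For weak and moderate coupling we transplant the ground state of the disk as a function of the distance along these rays. For strong coupling we also modulate its amplitude and add a corrector. In that case the rays are the positions of a bicycle frame whose front wheel follows $\p\Omega$. The existence of this particular family, and its link with the area through Wirtinger's inequality, go back to the proof of Menzin's conjecture by Levi and Tabachnikov~\cite{LT}. The corrector borrows two ideas from mechanics: treating the slope as an independent field, as for Reissner--Mindlin plates, and estimating in the whole plane by the Fourier transform, as for Hashin--Shtrikman bounds.

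Two questions remain open. We can remove convexity from Theorem~\ref{thm:main} only in a $C^1$-neighbourhood of the disk, whose size does not depend on the parameters (Proposition~\ref{prop:near}). We also do not decide whether the inequality under fixed perimeter holds for large tension or strong coupling.

For comparison, Krej\v{c}i\v{r}\'ik and Lotoreichik proved that the disk maximizes the lowest eigenvalue of the exterior Robin \emph{Laplacian} under both constraints, first among convex sets~\cite{KL18} and then among simply-connected ones~\cite{KL20}. Theorem~\ref{thm:per} is therefore a fourth-order effect. The square of the curvature also arises for the second eigenvalue of the exterior Robin Laplacian. There the maximality of the disk among convex sets was obtained under a curvature bound in~\cite{EL}, under fixed elastic energy in~\cite{KL24}, and recently under fixed area in~\cite{KL26}. The last proof keeps the parallel coordinates and modifies the phase of a complex test function.

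Section~\ref{sec:rays} reformulates the problem and introduces the ray coordinates. Section~\ref{sec:disk} treats the exterior of a disk and proves Theorem~\ref{thm:radial}. Theorems~\ref{thm:main} and~\ref{thm:per} are proved in Sections~\ref{sec:main} and~\ref{sec:per}. Two one-dimensional estimates for the ground state of the disk are deferred to Appendices~\ref{app:A} and~\ref{app:B}.

\section{Ray coordinates in a planar exterior domain}\label{sec:rays}
It suffices to consider real-valued functions. For $\mu>0$ put
\[
\fre[u]:=\int_{\Oe}\big(|D^2u|^2+\tau|\nabla u|^2+\mu u^2\big)\dd x,\qquad
\Sigma_\mu(\Omega):=\inf_{u\in H^2(\Oe)}\frac{\fre[u]}{\int_{\p\Omega}u^2\dd s}>0 .
\]
The min-max principle gives
\begin{equation}\label{eq:red}
\Sigma_\mu(\Omega)<-\gamma\ \Rightarrow\ \lambda_1^{\tau,\gamma}(\Oe)<-\mu,\qquad
\Sigma_\mu(\Omega)>-\gamma\ \Rightarrow\ \lambda_1^{\tau,\gamma}(\Oe)>-\mu .
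\end{equation}
In particular, $\Sigma_\mu(\cB)=-\gamma$ for $\mu=-\lambda_1^{\tau,\gamma}(\cB^\ext)$. We therefore have to compare $\Sigma_\mu(\Omega)$ with $\Sigma_\mu(\cB)$ for fixed $\tau$ and $\mu$. Any length $\rho$ can be scaled to $1$, at the price of replacing $(\tau,\mu,\Sigma_\mu)$ by $(\rho^2\tau,\rho^4\mu,\rho^3\Sigma_\mu)$.

Write $\e(\theta)=(\cos\theta,\sin\theta)$ and $\e^\perp=\e'$. Let $\Gamma$ be the counterclockwise arc-length parametrization of $\p\Omega$ and let $L=|\p\Omega|$. Let $\e(\varphi(s))$ be the outer normal, so that $\kappa=\varphi'$ is the curvature.

\begin{dfn}
A \emph{ray field} is a pair of $L$-periodic $C^1$-functions $\alpha,d$ such that $|\alpha|<\pi/2$, $d'=\sin\alpha$, and $\theta:=\varphi+\alpha$ satisfies $\theta'>0$. We put $\varrho:=\cos\alpha/\theta'$.
\end{dfn}

We use $\theta\in\R/2\pi\mathbb Z$ as the parameter on $\p\Omega$ and denote by $\av\cdot$ the mean value with respect to $\theta$. Then
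\begin{equation}\label{eq:frame}
\dd s=\frac{\varrho\dd\theta}{\cos\alpha},\qquad d_\theta=\varrho\tan\alpha,\qquad \Gamma_\theta=d_\theta\,\e+\varrho\,\e^\perp .
\end{equation}

\begin{lem}\label{lem:coord}
For any ray field, $(y,\theta)\mapsto\Gamma+y\e$, $y>0$, is a $C^1$-diffeomorphism onto $\Oe$ with Jacobian $\varrho+y$. The function $T:=d(\theta)+y$ satisfies $\nabla T=\e$ and $D^2T=(\varrho+y)^{-1}\e^\perp\otimes\e^\perp$. Moreover,
\begin{equation}\label{eq:area}
|\Omega|/\pi\le\av\varrho^2+2\big(\av{\varrho d}-\av\varrho\av d\big).
\end{equation}
\end{lem}
\begin{proof}
The Jacobian and the derivatives of $T$ follow from~\eqref{eq:frame}. The map is a proper orientation-preserving local diffeomorphism. Counting preimages by winding numbers, we find one for each point of $\Oe$ and none for points of $\Omega$. Since the map is open, points of $\p\Omega$ have none either.

The function $H:=\Gamma\cdot\e-d$ satisfies $H_\theta=\Gamma\cdot\e^\perp$ and $H+H_{\theta\theta}=\varrho-d$. Hence
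\[
|\Omega|/\pi=\av{(H+d)\varrho-H_\theta d_\theta}=\av{H^2-H_\theta^2}+\av{\varrho^2}-\av{(\varrho-d)^2}.
\]
By Wirtinger's inequality, $\av{H^2-H_\theta^2}\le\av H^2=\av{\varrho-d}^2$. Together with $\av d^2\le\av{d^2}$ this gives~\eqref{eq:area}.
\end{proof}

\begin{lem}\label{lem:exist}
Let $\Omega$ be convex.
\begin{enumerate}
\item[(i)] Let $\cN\colon[d_-,\infty)\to[0,\infty)$ be a locally Lipschitz increasing bijection. Then there is a ray field with $d>d_-$ and $\varrho=1/\cN(d)$.
\item[(ii)] There is a ray field with constant $\varrho$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) With $c(q):=\sqrt{(1-q^2)_+}$, we need a periodic solution of
\begin{equation}\label{eq:ode}
d''=F(s,d,d'):=\cN(d)\,c(d')^2-\kappa(s)\,c(d')
\end{equation}
with $|d'|<1$ and $d>d_-$. We use upper and lower solutions. Choose $d_+$ with $\cN(d_+)\ge\max\kappa$ and let $\bar d$ be the truncation of $d$ to $[d_-,d_+]$. The equation $d''-d=F(s,\bar d,d')-\bar d$ has a bounded continuous right-hand side, so it has a periodic solution by Schauder's theorem. Evaluating it at the extrema of $d$ gives $d_-\le d\le d_+$. Thus $d$ solves~\eqref{eq:ode}.

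Since $\kappa\ge0$, we have $d''\le C(1-d'^2)_+$. Start from a zero of $d'$. Gronwall's inequality gives $d'<1$ forwards and $d'>-1$ backwards, so $|d'|<1$ by periodicity. We also have $d''\le C(d-d_-)$. If $d$ attained $d_-$, this would force $d\equiv d_-$ and $\kappa\equiv0$, which is impossible.

(ii) Let $d_j$ be given by (i) with $\cN(d)=d/j$. The oscillation of $d_j/j$ is at most $L/j$. Its maximum is at least $2\pi/L$, because $\int\theta'\dd s=2\pi$. Its minimum is at most $(\pi/|\Omega|)^{1/2}$ by~\eqref{eq:area}, where the bracket is non-positive because $\varrho$ is a decreasing function of $d$. A subsequence of $d_j-d_j(0)$ therefore converges in $C^1$ to a solution of~\eqref{eq:ode} with $\cN$ a positive constant. As before, $|d'|<1$.
\end{proof}

\section{The perturbed Robin bi-Laplacian in the exterior of a disk}\label{sec:disk}
We first factorize the radial problem. Let $\Theta(y):=2/\big(\pi y(J_0^2(y)+Y_0^2(y))\big)$. We use three classical facts. First, $\Theta$ decreases to $1$ and $y\Theta(y)$ increases~\cite[\S13.74]{W}. Second, $\Theta$ is the derivative of the phase of $J_0+iY_0$, which starts at $-\pi/2$ and equals $y-\pi/4+o(1)$ at infinity~\cite[\S10.18]{DLMF}. Hence $\int_0^\infty-y\Theta'\dd y=\int_0^\infty(\Theta-1)\dd y=\pi/4$. Third, by the formula of Grosswald and Ismail~\cite{I},
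\begin{equation}\label{eq:ismail}
\phi_\zeta(r):=\frac{\sqrt\zeta\,K_1(\sqrt\zeta\,r)}{K_0(\sqrt\zeta\,r)}=\frac2\pi\int_0^\infty\frac{\zeta\,\Theta(ry)}{\zeta+y^2}\dd y,\qquad|\arg\zeta|<\pi,\ r>0 .
\end{equation}
Define positive functions $w,n$ of $r>0$ by
\begin{equation}\label{eq:wn}
\frac1w=\frac2\pi\int_0^\infty\frac{y^2\,\Theta(ry)\dd y}{y^4+\tau y^2+\mu},\qquad
\frac nw=\frac2\pi\int_0^\infty\frac{\mu\,\Theta(ry)\dd y}{y^4+\tau y^2+\mu},
\end{equation}
and put
\[
m:=w+\frac1r,\quad M:=rm,\quad p:=\frac nm,\quad\sigma:=n(w-p)-n',\quad\vartheta:=\min\Big\{\frac w2,rn\Big\}.
\]
If $\zeta^2-\tau\zeta+\mu=0$, then~\eqref{eq:ismail} reads $\phi_\zeta=(\zeta+n)/w$. Therefore $K_0(\sqrt\zeta r)$ solves
\begin{equation}\label{eq:f}
f''+mf'+nf=0 .
\end{equation}
Insert $\phi_\zeta=(\zeta+n)/w$ into the Riccati equation $\phi_\zeta'=\phi_\zeta^2-\phi_\zeta/r-\zeta$ for both roots $\zeta$. This gives
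\begin{equation}\label{eq:ric}
w'=wm-2n-\tau,\qquad w(wn-n')=n^2+\tau n+\mu,\qquad (rn')'=2rnw',
\end{equation}
where the third identity follows by differentiating the second. The case of a double root follows by continuity, with $\p_\zeta K_0(\sqrt\zeta r)$ as the second solution of~\eqref{eq:f}. In particular, all solutions of~\eqref{eq:f} decay exponentially together with their derivatives.

\begin{lem}\label{lem:coef}
The functions $w$, $rn$, $rp$ and $\vartheta$ increase, $n$ decreases to $\sqrt\mu$, and $\sigma$ strictly decreases. Moreover,
\begin{gather}
w^2\le\tau+2\sqrt\mu,\qquad 0\le\tau\le m(w-2p),\label{eq:c1}\\
-n'+\tfrac12ww'\le\frac w{2r^2},\qquad 0\le-m'\le\frac1{r^2},\qquad 0\le-n'\le\frac\vartheta{r^2},\label{eq:c2}\\
\mu+\frac{\tau p}r\ge w^2p^2,\qquad r\sigma\ge r\tau p+p^2\Big(M+\frac1{rw}\Big)\ge3p^2 .\label{eq:c3}
\end{gather}
\end{lem}
\begin{proof}
By~\eqref{eq:wn}, the functions $w$, $r/w$ and $rn/w$ increase. Hence so do $rn$, $\vartheta$ and $rp=\frac{rn/w}{1+1/(rw)}$. Also $w^2\to\tau+2\sqrt\mu$ and $n\to\sqrt\mu$ as $r\to\infty$. With the first identity in~\eqref{eq:ric} this proves~\eqref{eq:c1}. Since $rn'$ increases and $n$ is bounded at infinity, $n'\le0$. Differentiating~\eqref{eq:wn}, we get
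\[
-\frac{n'}w+\frac{(n+\tau)w'}{w^2}=-\Big(\frac{n+\tau}w\Big)'\le\frac2\pi\int_0^\infty-y\Theta'(ry)\dd y=\frac1{2r^2}.
\]
As $w'\le w/r$, we have $2n+\tau\ge w^2$. This and $(rn)'\ge0$ yield~\eqref{eq:c2}. From~\eqref{eq:ric},
\[
\sigma'=n'(m-2p)-w'(n-p^2)-p^2/r^2<0 .
\]
For~\eqref{eq:c3} we scale to $r=1$. From $\mu\ge2wp\sqrt\mu-w^2p^2$ and~\eqref{eq:c1},
\[
\mu+\tau p-w^2p^2\ge p\big[w^2(w-2p)-\tau(w-1)\big]\ge0 .
\]
Finally, $\sigma=(\mu+\tau n+np)/w=\tau p+(\mu+\tau p)/w+p^2(1+1/w)$ by~\eqref{eq:ric}.
\end{proof}

For $g,g',g''\in L^2((\rho,\infty);r\dd r)$ consider the radial energy
\[
\cE_\rho[g]:=\int_\rho^\infty\Big(g''^2+\frac{g'^2}{r^2}+\tau g'^2+\mu g^2\Big)r\dd r .
\]
Differentiating $r[(wn-n')g^2+2ngg'+mg'^2]$ and using~\eqref{eq:ric}, we obtain
\begin{equation}\label{eq:sos}
\cE_\rho[g]=\rho\big[\sigma g^2+m(g'+pg)^2\big](\rho)+\int_\rho^\infty(g''+mg'+ng)^2r\dd r .
\end{equation}
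Thus $\rho\sigma(\rho)$ is the minimum of $\cE_\rho[g]$ under $g(\rho)=1$. The only minimizer is the solution of~\eqref{eq:f} with $g(\rho)=1$ and $g'(\rho)=-p(\rho)$.

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
By~\cite[Sec.~3]{L}, the form separates in polar coordinates. The energy of the $j$-th Fourier mode outside the disk of radius $\rho$ is
\[
\cE^j_\rho[g]=\int_\rho^\infty\Big[g''^2+2j^2\Big(\frac{g'}r-\frac g{r^2}\Big)^2+\Big(\frac{g'}r-\frac{j^2g}{r^2}\Big)^2+\tau g'^2+\Big(\frac{\tau j^2}{r^2}+\mu\Big)g^2\Big]r\dd r .
\]
It suffices to show that for $j\ne0$ its minimum under $g(\rho)=1$ exceeds $\rho\sigma(\rho)$. Integration by parts gives
\begin{equation}\label{eq:modes}
\cE^j_1[g]-\cE_1[g]=j^2\Big[3g(1)^2+\int_1^\infty\Big(\frac{2g'^2+\tau g^2}r+\frac{(j^2-4)g^2}{r^3}\Big)\dd r\Big],
\end{equation}
which settles $|j|\ge2$. Let $\rho\varsigma(\rho)$ be the minimum for $|j|=1$. By scaling, $\rho^3\varsigma$ is non-decreasing and $\varsigma/\rho$ is non-increasing, so $\varsigma$ is continuous. For $\rho>1$ we have $\cE_1[g(\cdot+\rho-1)]\le\rho\,\cE_\rho[g]$. Hence $\rho^2\sigma(\rho)$ is non-decreasing.

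Call $\rho$ \emph{bad} if $\varsigma(\rho)\le\sigma(\rho)$. Scale a bad radius to $1$, let $g$ be the minimizer for $j=1$, and put $S:=\sup_{r\ge1}g^2/r$. Then~\eqref{eq:modes} gives
\[
\sigma(1)\le\cE_1[g]<\sigma(1)+3(S-1),
\]
so $S>1$. On the other hand, $\sigma(1)g^2/r\le r\sigma g^2\le\cE_1[g]$ for $r\ge1$. Thus $\sigma(1)S<\sigma(1)+3(S-1)$, that is, $\sigma(1)<3$. Every bad radius therefore satisfies $\rho^3\sigma(\rho)<3$.

If bad radii exist, there is consequently a largest one, and we scale it to $1$. Then
\[
\sigma(1)g^2/r\le r\sigma g^2\le r\varsigma g^2\le\cE^1_1[g]\le\sigma(1),\qquad r\ge1,
\]
which contradicts $S>1$.
\end{proof}

In particular, $\Sigma_\mu(\cB)=\sigma(R)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
In this section and in the appendices, $w_1,n_1,m_1,\sigma_1$ denote values at $r=1$, and $P:=p(1)$. The function $f$ is the solution of~\eqref{eq:f} on $[1,\infty)$ with $f(1)=1$ and $f'(1)=-P$. Since $f''(1)=0$, setting $f(r):=1+P(1-r)$ for $r<1$ gives a $C^2$-function. We put
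\[
v:=f',\qquad z:=v+Pf,\qquad E:=f''^2+\tau v^2+\mu f^2,\qquad Q[u]:=\fre[u]-\sigma_1\int_{\p\Omega}u^2\dd s .
\]

\subsection{Weak and moderate coupling}
For $\varrho>0$ and $d>-1$ put $t:=1+d$, $h:=t-\varrho$ and
\[
\Psi(\varrho,d):=\int_t^\infty\Big[E(r)(r-h)+\frac{v(r)^2}{r-h}\Big]\dd r-\sigma_1\varrho f(t)^2 .
\]
The following estimate is proved in Appendix~\ref{app:A}.

\begin{lem}\label{lem:A}
Let $P\le7/2$. There are $\Lambda>0$ and $k\in[\frac{13}4,\frac{93}4]$ such that
\[
\Psi(\varrho,d)\le\Lambda(1-\varrho)(1+d)\qquad\text{whenever}\quad d>-\frac1k\quad\text{and}\quad\frac1\varrho=1+\frac{kd}{1+\max\{d,0\}} .
\]
\end{lem}

\begin{prop}\label{prop:weak}
Let $P\le7/2$ and let $\Omega$ be convex, not a disk, with $|\Omega|=\pi$. Then $\Sigma_\mu(\Omega)<\sigma_1$.
\end{prop}
\begin{proof}
Take the ray field of Lemma~\ref{lem:exist}\,(i) for
\[
\cN(d)=1+\frac{kd}{1+\max\{d,0\}}+k\max\{d-L,0\}.
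\]
The bracket in~\eqref{eq:area} is non-positive, so $l:=\av\varrho-1\ge0$. Hence $\min d\le0$ and $d\le L/2$, so the last term of $\cN$ is inactive.

Put $X:=\av{(1-\varrho)d}$. From $\cN(d)\le1+kd$ we get $\av{\varrho d}\ge-l/k$, that is, $\av d\ge X-l/k$. Since $k\ge2$, inequality~\eqref{eq:area} gives
\[
0\le2l+l^2-2X-2l\av d\le2(1+l)(l-X).
\]
Thus $\av{(1-\varrho)(1+d)}=X-l\le0$.

Let $u:=f(1+T)\in H^2(\Oe)$. By Lemma~\ref{lem:coord} and~\eqref{eq:frame},
\[
\frac{Q[u]}{2\pi}=\av{\Psi(\varrho,d)}-\sigma_1\Big\langle\varrho f(1+d)^2\Big(\frac1{\cos\alpha}-1\Big)\Big\rangle .
\]
The first mean is non-positive by Lemma~\ref{lem:A}. If $d$ were constant, we would have $\alpha=0$ and constant curvature. So $d$ is not constant. The zeros of $f$ are isolated, and hence the second mean is positive. Therefore $Q[u]<0$.
\end{proof}

\subsection{Strong coupling}
Put $\mu_*:=\sqrt{3\mu/8}$ and
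\[
N_0^2:=\int_1^\infty\frac{z^2}r\dd r,\quad N_1^2:=\int_1^\infty\frac{z'^2}r\dd r,\quad I:=\int_1^\infty\frac{v^2}{r^3}\dd r,\quad J^2:=P^2\int_1^\infty\frac{f^2}{r^3}\dd r .
\]
The following estimate is proved in Appendix~\ref{app:B}.

\begin{lem}\label{lem:B}
If $P\ge7/2$, then
\[
\cC:=2N_1^2+(\tau+\mu_*)N_0^2+P\sqrt I\,N_0+\Big(\frac52+\frac{P^2}{2\mu_*}\Big)I-2J^2\le0.36\,\sigma_1 .
\]
\end{lem}

\begin{prop}\label{prop:strong}
Let $P\ge7/2$ and let $\Omega$ be convex, not a disk, with a ray field for which $\varrho\equiv1$. Then $\Sigma_\mu(\Omega)<\sigma_1$.
\end{prop}
\begin{proof}
\emph{Step 1: the test function.}
Use the coordinates $r=1+y$ and $\theta$, and put $q:=\tan\alpha=d_\theta$. Then $\dd x=r\dd r\dd\theta$. The derivatives along $\e$ and $\e^\perp$ are $\p_r$ and $r^{-1}(\p_\theta-q\p_r)$. Let
\[
\zeta:=e^{-Pd},\qquad u_0:=\zeta(\theta)f(r),\qquad V:=\zeta v\,\e .
\]
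Then $\nabla u_0=V+B$ and $\nabla V=\cM+a\,\e\otimes\e^\perp$, where
\[
B=-\frac{q\zeta z}r\,\e^\perp,\qquad a=-\frac{q\zeta z'}r,\qquad\cM=\zeta f''\,\e\otimes\e+\frac{\zeta v}r\,\e^\perp\otimes\e^\perp .
\]
Put also $b:=q\zeta v/r^2$ and $G:=Pb\,\e^\perp$. Extend $a,b,B,G$ by zero to $\Omega$. Since $z(1)=0$, we have $B\in H^1(\R^2;\R^2)$.

For $\chi\in H^2(\R^2)$, to be chosen below, let
\[
u:=u_0+\chi,\qquad Z:=B+\nabla\chi,\qquad\cR:=\nabla Z+a\,\e\otimes\e^\perp .
\]
In $\Oe$ we have $\nabla u=V+Z$ and $D^2u=\cM+\cR$, while $\cR=D^2\chi$ in $\Omega$. So $\cR$ is symmetric. We index components by the frame $(\e,\e^\perp)$, taking any constant frame in $\Omega$. In $\Oe$,
\[
Z_1=\chi_r,\qquad\cR_{11}=\chi_{rr},\qquad\cR_{12}=\p_rZ_2,\qquad r\cR_{22}=\chi_r+(\p_\theta-q\p_r)Z_2 .
\]
Now expand $\fre[u]$. On each ray, the bilinear form of $\cE_1$ satisfies $\cE_1[f,\chi]=\sigma_1\chi|_{r=1}$ by~\eqref{eq:sos}. Integrating the term with $\p_\theta Z_2$ by parts, we obtain
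\[
\fre[u]\le\sigma_1\int_0^{2\pi}(\zeta^2+2\zeta\chi|_{r=1})\dd\theta+W,
\]
where
\[
W:=\int_{\R^2}\big(|\cR|^2-2b\cR_{12}+2G\cdot Z+\tau|Z|^2+\mu\chi^2\big)\dd x .
\]
Since $\zeta^2+2\zeta\chi-(\zeta+\chi)^2/\cos\alpha\le-\zeta^2(1-\cos\alpha)$, it follows that
\begin{equation}\label{eq:QW}
Q[u]\le W-\sigma_1\int_0^{2\pi}\zeta^2(1-\cos\alpha)\dd\theta .
\end{equation}

\emph{Step 2: the corrector.}
We have $\operatorname{tr}\cR=\dv Z$, and $\det\nabla Z=\det\cR+a\cR_{12}$ integrates to zero over $\R^2$. Hence $\int|\cR|^2=\int((\dv Z)^2+2a\cR_{12})$. From twice this identity subtract the inequality $|\cR|^2\ge2\cR_{12}^2+\frac12(\dv Z)^2$, and then maximize over $\cR_{12}$. With norms in $L^2(\R^2)$, this gives
\[
\int_{\R^2}\big(|\cR|^2-2b\cR_{12}\big)\dd x\le\tfrac32\|\dv Z\|^2+2\|a-\tfrac12b\|^2 .
\]
Let $\eta(\xi):=\mu/(\mu+\frac32|\xi|^4)$, and let $\widehat B_\parallel$ be the projection of $\widehat B(\xi)$ on the direction of $\xi$. Define $\chi\in H^2(\R^2)$ by $\widehat{\nabla\chi}=-(1-\eta)\widehat B_\parallel$. Then $\|Z\|\le\|B\|$. The Fourier integrand of $\frac32\|\dv Z\|^2+\mu\|\chi\|^2+2(G,\nabla\chi)$ is at most
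\[
2\mu_*\sqrt{\eta(1-\eta)}\,|\widehat B|^2+2(1-\eta)|\widehat G||\widehat B|
\le|\widehat G||\widehat B|+|\widehat B|\sqrt{\mu_*^2|\widehat B|^2+|\widehat G|^2}.
\]
Consequently
\[
W\le2\|a-\tfrac12b\|^2+2(G,B)+(\tau+\mu_*)\|B\|^2+\|G\|\|B\|+\frac{\|G\|^2}{2\mu_*}.
\]
Each term is $\int\zeta^2q^2\dd\theta$ times a radial factor. For $2(G,B)-2(a,b)$ this factor is
\[
\int_1^\infty\frac{2v(z'-Pz)}{r^2}\dd r=\int_1^\infty\frac{(v^2-P^2f^2)'}{r^2}\dd r=2I-2J^2 .
\]
Thus $W\le\cC\int\zeta^2q^2\dd\theta$. As $\Omega$ is not a disk, $q\not\equiv0$. Lemma~\ref{lem:B} and~\eqref{eq:QW} now give
\begin{equation}\label{eq:psi}
Q[u]<\sigma_1\int_0^{2\pi}\zeta^2\psi(\alpha)\dd\theta,\qquad\psi(\alpha):=1-\cos\alpha-0.362\tan^2\alpha .
\end{equation}

\emph{Step 3: large angles.}
We have $\psi=\tan^2\alpha\,\big(\frac{\cos^2\alpha}{1+\cos\alpha}-0.362\big)$. So $\psi$ changes sign once on $(0,\pi/2)$, at a point $\alpha_0$, and $|\psi|\cot\alpha$ increases on $(\alpha_0,\pi/2)$. Moreover,
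\[
\int_0^{\pi/2}\psi\cos^7\alpha\dd\alpha=\frac{16}{35}-\frac{35\pi}{256}-0.362\cdot\frac8{105}>0 .
\]
Because there is only one sign change, $\int_0^{\pi/2}\psi\cos^{2P}>0$ for all $P\ge7/2$.

The odd function $g(\alpha):=(\cos\alpha)^{-2P}\int_0^\alpha\psi\cos^{2P}$ satisfies $g'=\psi+2Pg\tan\alpha$. We claim that $g'\ge0$. This is clear on $[0,\alpha_0]$. For $\alpha>\alpha_0$ it follows from
\[
\int_0^\alpha\psi\cos^{2P}\ge\int_\alpha^{\pi/2}|\psi|\cos^{2P}\ge|\psi(\alpha)|\cot\alpha\,\frac{\cos^{2P}\alpha}{2P}.
\]
Convexity of $\Omega$ means $\alpha_\theta\le1$. Therefore
\[
(\zeta^2g(\alpha))_\theta=\zeta^2\big(g'(\alpha)\alpha_\theta-2Pg(\alpha)\tan\alpha\big)\le\zeta^2\psi(\alpha),
\]
and integration over a period gives
\begin{equation}\label{eq:angles}
0.362\int_0^{2\pi}\zeta^2q^2\dd\theta\le\int_0^{2\pi}\zeta^2(1-\cos\alpha)\dd\theta .
\end{equation}
Inserting~\eqref{eq:angles} and $W\le0.36\,\sigma_1\int\zeta^2q^2\dd\theta$ into~\eqref{eq:QW}, we conclude that
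\[
Q[u]\le-0.002\,\sigma_1\int_0^{2\pi}\zeta^2q^2\dd\theta<0 .
\]
This final estimate uses only~\eqref{eq:QW}, the bound on $W$ and~\eqref{eq:angles}; it implies the inequality in~\eqref{eq:psi}, whose right-hand side is non-negative.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu:=-\lambda_1^{\tau,\gamma}(\cB^\ext)$, so that $\sigma(R)=-\gamma$. Write $|\Omega|=\pi R_0^2$ with $R_0\ge R$. If $\Omega$ is a disk, then $\Sigma_\mu(\Omega)=\sigma(R_0)$, which is less than $\sigma(R)$ unless $R_0=R$.

Suppose that $\Omega$ is not a disk. If $R_0p(R_0)\le7/2$, scale $R_0$ to $1$. Proposition~\ref{prop:weak} then gives $\Sigma_\mu(\Omega)<\sigma(R_0)$. Otherwise take a ray field with constant $\varrho$. By~\eqref{eq:area} we have $\varrho\ge R_0$, so $\varrho\,p(\varrho)\ge7/2$ by Lemma~\ref{lem:coef}. After scaling $\varrho$ to $1$, Proposition~\ref{prop:strong} gives $\Sigma_\mu(\Omega)<\sigma(\varrho)\le\sigma(R_0)$. In both cases $\Sigma_\mu(\Omega)<-\gamma$, and~\eqref{eq:red} completes the proof.
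\end{proof}

The same argument covers some non-convex domains, with no bound on their curvature.

\begin{prop}\label{prop:near}
There is an absolute constant $\varepsilon_0>0$ such that convexity in Theorem~\ref{thm:main} can be replaced by the following condition: $\Omega$ is simply-connected and, after a rotation, $\sup_s|\varphi(s)-2\pi s/L|\le\varepsilon_0$.
\end{prop}
\begin{proof}
Convexity was used only in Lemma~\ref{lem:exist} and in~\eqref{eq:angles}, and~\eqref{eq:angles} is trivial if $|\alpha|\le\alpha_0$. It therefore suffices to construct the two ray fields with small $\alpha$. Scale so that $|\Omega|=\pi$; then $L=2\pi+O(\varepsilon_0)$. Write $\varphi=2\pi s/L+\varphi_0$ and $\theta=2\pi s/L+\theta_0$. The two problems are
\begin{align*}
d'&=\sin(\theta_0-\varphi_0),&\theta_0'&=\cN(d)\cos(\theta_0-\varphi_0)-2\pi/L;\\
0&=\textstyle\int_0^L\sin(\theta_0-\varphi_0)\dd s,&\theta_0'&=(1+c)\cos(\theta_0-\varphi_0)-2\pi/L,\quad c\in\R .
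\end{align*}
Their linear parts are $(d,\theta_0)\mapsto(d'-\theta_0,\theta_0'-kd)$ and $(\theta_0,c)\mapsto(\int\theta_0,\theta_0'-c)$. On periodic functions both have inverses that are bounded in the supremum norm, uniformly in $k\in[\frac{13}4,\frac{93}4]$. The contraction principle gives solutions of size $O(\varepsilon_0)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:per}}\label{sec:per}
Let $R=1$, $\tau=0$ and $\mu=k^4$, and put $\epsilon:=\frac1{4\pi}\log\frac1k$. As $\gamma\to0$ we have $\lambda_1^{0,\gamma}(\cB^\ext)\to0$, since $\Sigma_\mu(\cB)$ is positive and non-decreasing in $\mu$. By~\eqref{eq:red}, it suffices to show that $\Sigma_\mu(\Omega)>\sigma_1$ for small $k$.

\emph{Step 1: the disk.}
Let $\psi:=1/\phi_{ik^2}(1)=w_1/(n_1+ik^2)$. The series of $K_0$ and $K_1$ give $\psi=l+\frac i2k^2l^2+O(k^2\epsilon)$, where $l=4\pi\epsilon+O(1)$ and $\operatorname{Im}l=-\pi/4$. From $\sigma_1=(\mu+n_1P)/w_1$ we obtain
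\begin{equation}\label{eq:diskas}
\frac1{2\pi\sigma_1}=\frac1{2\pi k^2}\cdot\frac{k^2|\psi|^2-\operatorname{Im}\psi}{1-k^2\operatorname{Im}\psi}=\frac1{8k^2}+4\pi\epsilon^2+O(\epsilon).
\end{equation}

\emph{Step 2: an auxiliary field.}
Identify $\R^2$ with $\mathbb C$. Let $F(x)=x+O(1)$ map $\Oe$ conformally onto the exterior of a centred disk of radius $c$. The mean value of $(F^{-1})'$ on the circle is $1$. Hence $2\pi c\le|\p\Omega|$, with equality only for a disk, and so $c<1$.

The map $Y:=x-F+c^2/\overline F$ is the identity on $\p\Omega$. By the area theorem,
\[
\int_{\Oe}|\nabla Y|^2\dd x=2(\pi c^2-|\Omega|)+2\pi c^2 ,
\]
as in the classical computation of the mean virtual mass of $\Omega$. The rows of $\Pi:=-\operatorname{cof}\nabla Y$ are divergence-free. Therefore, with $\nu$ the outer normal of $\Omega$,
\begin{equation}\label{eq:Pi}
\int_{\Oe}\Pi:D^2u\dd x=\int_{\p\Omega}\p_\nu u\dd s\quad(u\in H^2(\Oe)),\qquad\|\Pi\|^2_{L^2}=4\pi c^2-2|\Omega| .
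\end{equation}

\emph{Step 3: a lower bound for $\Sigma_\mu(\Omega)$.}
Put the origin at the centroid of $\p\Omega$. Fix a centred disk $\mathcal D\supset\overline\Omega$ and let $A:=\mathcal D\cap\Oe$. Extend $u\in H^2(\Oe)$ into $\Omega$ by a linear extension operator that preserves affine functions. Then
\[
\|D^2u\|_{L^2(\mathcal D)}\le C\|D^2u\|_{L^2(A)},\qquad\int_{\R^2}(|D^2u|^2+k^4u^2)\dd x\le C\fre[u].
\]
Split $\widehat u$ at $|\xi|=1$ and use $\int_{|\xi|<1}|\xi|^2(|\xi|^4+k^4)^{-1}\dd\xi=O(\epsilon)$. This gives $\|\nabla u\|^2_{L^2(\mathcal D)}\le C\epsilon\,\fre[u]$. If $\bar u$ is the mean of $u$ over $\p\Omega$, the trace theorem yields
\begin{equation}\label{eq:mean}
\int_{\p\Omega}u^2\dd s\le2\pi\bar u^2+C\epsilon\,\fre[u].
\end{equation}

The fundamental solution $G=-(2\pi k^2)^{-1}\operatorname{kei}(k|x|)$ of $\Delta^2+k^4$ satisfies $|G|\le G(0)=1/(8k^2)$, and $D^2G=-\epsilon\,\mathrm{Id}+O(1)$ in $L^2(\mathcal D)$. We have $u(0)=\int_{\R^2}(D^2G:D^2u+k^4Gu)\dd x$. The functional $\bar u-u(0)$ vanishes on affine functions, so it is bounded by $C\|D^2u\|_{L^2(A)}$. Applying~\eqref{eq:Pi} to $\int_\Omega\Delta u\dd x$, we find
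\[
\bar u=\int_{\Oe}\big[(D^2G-\epsilon\Pi+S):D^2u+k^4Gu\big]\dd x+O(k)\,\fre[u]^{1/2}.
\]
Here the matrix field $S$ is independent of $u$, supported in $\overline A$, and bounded in $L^2$ uniformly in $k$. Moreover,
\[
\fre[G]=G(0)-2\epsilon^2|\Omega|+O(\epsilon),\qquad\int_{\Oe}\Pi:D^2G\dd x=-2\epsilon|\Omega|+O(1).
\]
The Cauchy--Schwarz inequality, \eqref{eq:Pi} and~\eqref{eq:mean} now give
\[
\frac1{2\pi\Sigma_\mu(\Omega)}\le\frac1{8k^2}+4\pi c^2\epsilon^2+O(\epsilon).
\]
Since $c<1$ and $\epsilon\to\infty$, comparison with~\eqref{eq:diskas} proves the theorem.\qed

\appendix
\section{Proof of Lemma~\ref{lem:A}}\label{app:A}
Let $\omega:=\min\{7,\max\{1,w_1\}\}$, so that $2P\le\omega$. Put
\[
c_0:=\tfrac5{24}(\omega^2+2),\qquad k:=2c_0+2,\qquad\beta:=k+1 .
\]
Let $(c,\ell):=(c_0,2\beta)$ if $w_1\le9$, and $(c,\ell):=(\frac{49}4,70)$ if $w_1>9$. In both cases
\begin{equation}\label{eq:const}
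c\ge c_0\ge\frac58,\qquad c+\frac12+\frac{\beta^2}\ell\le k,\qquad\frac{m_1P^2}{m_1+5/3}\le c .
\end{equation}
For the last inequality, note that its left-hand side is at most $\frac6{29}\omega^2$ if $w_1\le7$, and at most $\frac{21}2$ if $7<w_1\le9$. Define
\begin{gather*}
\cE(t):=\cE_t[f],\qquad\cH(t):=\int_t^\infty\Big(E-\frac{v^2}{r^2}\Big)\dd r,\qquad I_j(t):=\int_t^\infty\frac{v^2}{r^{j+1}}\dd r,\\
\cK:=\cE+v^2,\qquad\cV:=\cE+2v^2,\qquad\cG(t):=\int_1^t\frac{\cV}{r^2}\dd r,\\
\Phi(t):=\cE(t)-d\,\cH(t)-\sigma_1f(t)^2,\qquad\Lambda:=\cE(1)-\cH(1)>0 .
\end{gather*}
Here $\cE(1)=\sigma_1$. Differentiation shows that $\cE/t-\cH=\Lambda-\cG$. Using $\frac1{r-h}=\frac1r+\frac h{r^2}+\frac{h^2}{r^2(r-h)}$, we obtain
\begin{equation}\label{eq:Xi}
\Xi:=\frac{\Psi-\Lambda(1-\varrho)t}\varrho=\Phi(t)-\Big(\frac1\varrho-1\Big)t\,\cG(t)+\frac{h^2}\varrho\int_t^\infty\frac{v^2\dd r}{r^2(r-h)} .
\end{equation}
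We must show that $\Xi\le0$. In Steps 1--5 all radii are at least $1$.

\smallskip
\emph{Step 1: monotonicity.}
Since $-r\cK'=(rf''-v)^2+r^2(\tau v^2+\mu f^2)$, the function $\cK$ decreases. Hence
\begin{equation}\label{eq:GK}
\cG(t)\ge\cK(t)\,d/t .
\end{equation}
At a critical point of $v$ we have $v=-pf$. There $\cE=r\sigma f^2\ge3v^2$ by~\eqref{eq:sos} and~\eqref{eq:c3}. It follows that
\begin{equation}\label{eq:sup}
v(t)^2\le\max\{v(r)^2,\tfrac14\cK(r)\},\qquad\cV(t)\le\tfrac54\cV(r)\qquad(r\le t).
\end{equation}
If $w_1\ge2$, then $\cV$ is non-increasing. This is clear where $vf''\le0$. Elsewhere $|pf|>|v|$, because $f''=-m(v+pf)$, and so
\[
-r\cV'=(rf''-2v)^2-3v^2+r^2(\tau v^2+\mu f^2)\ge\big(r^2(\tau+\mu/p^2)-3\big)v^2 .
\]
By~\eqref{eq:c1}, $\tau+\mu/p^2\ge\tau+(w^2-\tau)_+^2/w^2\ge\frac34w^2\ge3$.

\smallskip
\emph{Step 2: the integrals $I_j$.}
Put $x:=rw=M-1$ and $y:=v+pf$. For $j=1,2$, \eqref{eq:sos} and~\eqref{eq:c3} give
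\[
j\cV-r\cV'\ge\big(x^2+j(M+\tfrac1x)\big)(y-v)^2+(M^2+jM)y^2+4Mvy+(2j+1)v^2 .
\]
The minimum of the right-hand side over $y$ is $\ell_j(x)v^2$, where $\ell_2\ge\ell_1+2$ and
\begin{align*}
\ell_1(x)&=\frac{x^2}2+3x+\frac54+\frac{14x+31}{4(2x^2+2x+1)},\\
\ell_2(x)&=5+\frac{(x+1)(x^4+9x^3+12x^2+12x+14)}{2x^3+6x^2+5x+2}.
\end{align*}
We need three elementary bounds.
\begin{itemize}
\item $\ell_1\ge\frac{13}2$. This is equivalent to $x^4+(7x^3-4x^2-4x+\frac52)\ge0$, and the cubic has a positive minimum at $x=\frac23$.
\item $\ell_1\ge\frac{17}3+\frac56x^2$ on $[1,7]$. The difference is $\frac14+\frac13(x-2)(7-x)$ plus the fraction in $\ell_1$. On $[1,2]$ this fraction is at least $2/x\ge2(2-x)$.
\item $\ell_2\ge\max\{8+3x,\frac{85}8\}$. The first bound is equivalent to $(x^2-1)^2+3x^3-4x^2-3x+7\ge0$. The second is needed only for $x\le1$, where it reads $8x^5+22\ge78x^2(1-x)+(17x-80x^4)$. The two terms on the right are less than $12$ and $5$.
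\end{itemize}
For $x\ge w_1$ we conclude that $\ell_1\ge2k$. We also get $\ell_2\ge\ell$ if $w_1\ge2$, and $\ell_2\ge\frac54\ell$ if $w_1\le2$. Integrating $-(r^{-j}\cV)'\ge\ell_jv^2r^{-j-1}$ and using Step 1, we find $t^2I_2(t)\le\cV(r)/\ell$ for $1\le r\le t$. Hence
\begin{equation}\label{eq:I}
I_1(1)\le\frac{\cV(1)}{2k},\qquad I_2(1)\le\frac{\cV(1)}\ell,\qquad d\,t\,I_2(t)\le\frac{\cG(t)}\ell .
\end{equation}

\smallskip
\emph{Step 3: a first bound for $\Phi$.}
With $\nu:=rn$, identity~\eqref{eq:sos} gives $\cV\ge\nu wf^2+2\nu fv+(M+2)v^2$. Here $\vartheta\le\nu\le Mw/2$ and $\vartheta^2\le\nu w/2$. Consequently
\begin{equation}\label{eq:V}
\vartheta^2f^2\le\tfrac35\cV,\qquad(av+bf)^2\le\cV\quad\text{for } 0\le a\le1,\ 0\le b\le\vartheta .
\end{equation}
The first bound follows from $\nu w-\frac{\nu^2}{M+2}\ge\vartheta w-\frac13\vartheta^2\ge\frac53\vartheta^2$. By convexity, the second needs checking only at $(a,b)=(1,\vartheta)$. There it follows from $(\nu-\vartheta)^2\le M\nu w/2\le M(\nu w-\vartheta^2)$.

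Let $F:=f(\cdot+d)$ and $\Delta(r):=\frac1r-\frac1{r+d}$. By~\eqref{eq:f} and~\eqref{eq:c2},
\[
F''+mF'+nF=\Delta\cdot(aF'+bF)\qquad\text{with }0\le a\le1,\ 0\le b\le\vartheta(r+d).
\]
Also $\cE_1[F]-\sigma_1F(1)^2=\Psi(1,d)=\Phi(t)+\int_1^\infty\Delta^2F'^2r\dd r$. We have $\int_1^\infty\Delta^2r\dd r=\log t-d/t\le d^2/(2t)$. Thus~\eqref{eq:sos} and~\eqref{eq:V} yield
\begin{equation}\label{eq:Phi1}
\Phi(t)\le m_1z(t)^2+\frac{d^2}{2t}\,\cK(t).
\end{equation}

\smallskip
\emph{Step 4: a second bound for $\Phi$.}
We claim that
\begin{equation}\label{eq:Phi2}
\Phi(t)\le(c+\tfrac12)\,d\,\cG(t),\qquad d\ge0 .
\end{equation}
Put $d_1:=\min\{2,\pi/(\omega+\frac12)\}$. By~\eqref{eq:sup}, $\Phi\le\cE+dI_1\le(1+\frac d{4t})\cK$. In view of~\eqref{eq:GK}, this proves~\eqref{eq:Phi2} whenever $d^{-2}+\frac54d^{-1}\le c_0+\frac12$. That condition holds for $d\ge d_1$, where its left-hand side is at most $\max\{\frac78,\frac5{49}\omega^2+\frac\omega2+\frac14\}$.

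Let $d<d_1$. By~\eqref{eq:Phi1} and~\eqref{eq:GK}, it suffices to prove $m_1z(t)^2\le c\,d\,\cG(t)$. Write $s:=r-1$. From~\eqref{eq:f} and~\eqref{eq:c2},
\[
z'=-(m-P)z-Uf,\qquad U:=P^2+m(p-P),\qquad m(p-P)\le Ps/r .
\]
The function $y:=-z/f$ satisfies $y'=y^2-(m-2P)y+U$, and $m-2P\ge1/r$. Hence $a\tan(as)$, with $a:=\max\{P,\sqrt P\}\le\frac12(\omega+\frac12)$, is a supersolution. It follows that $f>0$ on $[1,t]$.

Suppose first that $z(t)\ge0$. The function $g:=-v/f$ satisfies $g'=g^2+m(p-g)$ and $g(1)=P$. So $g\ge\min_{[1,t]}p>0$ on $[1,t]$, and $f$ decreases there. Since $-p'\le-n'/m\le\vartheta/(m_1r)$,
\[
z(t)=f(t)(P-g(t))\le\frac1{m_1}\int_1^t\frac{\vartheta f}r\dd r .
\]
The Cauchy--Schwarz inequality and~\eqref{eq:V} give $m_1z(t)^2\le\frac35d\,\cG(t)$.

For the negative part $z_-$ of $z$, completing a square gives
\[
\Big(\frac{z_-^2}s\Big)'\le\frac{U_+^2f^2}{1+2(m-P)s}.
\]
The quotient $U/p$ is an increasing function of $m(p-P)$, so $rU/p\le M(rP+s)/(M+s)$. By~\eqref{eq:sos} and~\eqref{eq:c3},
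\[
\cV\ge\Big(M+\frac1{M-1}+\frac{2M}{M+2}\Big)p^2f^2\ge\Big(M+\frac53\Big)p^2f^2 .
\]
For $0\le s\le2$ we have $M\ge m_1+w_1s$ and $2(m-P)\ge w_1+\frac23$. Therefore
\[
m_1\Big(\frac{z_-^2}s\Big)'\le\frac{m_1\big(P+(P+1)s\big)^2}{\big(m_1+\frac53+(w_1+2)s\big)\big(1+(w_1+\frac23)s\big)}\,\cG' .
\]
It remains to bound the fraction by $c$. The square root of its denominator is concave in $s$, so it suffices to consider $s=0$ and $s=2$. The case $s=0$ is~\eqref{eq:const}. For $s=2$ and $w_1>7$ the fraction is less than $3$. For $s=2$ and $w_1\le7$ we use $4(3P+2)^2\le(3w_1+\frac{20}3)(3w_1+\frac{12}5)$ and bound it by
\[
\frac{(w_1+1)(3w_1+\frac{12}5)}{8(w_1+\frac76)}\le\frac{3\omega+2}8\le c_0 .
\]
This proves~\eqref{eq:Phi2}.

\smallskip
\emph{Step 5: the case $d\ge0$.}
Here $(1/\varrho-1)t=kd$ and $h=\beta\varrho d$, and $r-h\ge\varrho r/t$ for $r\ge t$. By~\eqref{eq:Xi}, \eqref{eq:I}, \eqref{eq:Phi2} and~\eqref{eq:const},
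\[
\Xi\le\Phi-kd\,\cG+\beta^2d^2t\,I_2\le\Big(c+\frac12-k+\frac{\beta^2}\ell\Big)d\,\cG\le0 .
\]

\smallskip
\emph{Step 6: the case $d<0$.}
Write $E_1:=E(1)=\tau P^2+\mu$ and $\cV_1:=\cV(1)=\sigma_1+2P^2$. As $d\downarrow0$,
\[
\Phi=\big(2\sigma_1P-E_1-P^2-\cH(1)\big)d+\Big(\frac{E_1-P^2}2+P(\mu-\sigma_1P)\Big)d^2+o(d^2).
\]
Compare this with $\Psi(1,d)\ge0$ and with~\eqref{eq:Phi1}, where $z'(1)=-P^2$. The linear coefficient vanishes, and
\begin{equation}\label{eq:taylor}
\tfrac12E_1+P(\mu-\sigma_1P)\le m_1P^4+\tfrac12\cV_1 .
\end{equation}

Now let $\delta:=-d\in(0,1/k)$ and $\eta:=1/\varrho=1-k\delta$. Then $-\eta h=\delta(k+\eta)$ and $\eta(r-h)=1+\eta(r-t)$. Split the integral defining $\Psi$ at $r=1$ and use that $f$ is affine on $[t,1]$. This gives
\begin{align*}
\Xi\le{}&\delta\,\cH(1)-k\sigma_1\delta^2-\sigma_1(2P\delta+P^2\delta^2)+\eta^2P^2\delta\\
&+\int_0^\delta(E_1+2\mu Ps+\mu P^2s^2)\big(1+\eta(\delta-s)\big)\dd s+\delta^2\int_1^\infty\frac{(k+\eta)^2}{1+\eta(r-1)}\,\frac{v^2}{r^2}\dd r .
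\end{align*}
The terms linear in $\delta$ cancel. By convexity in $\eta$, the last integral is at most $\eta\beta^2I_2(1)+(1-\eta)k^2I_1(1)$. The first integral is at most
\[
E_1\delta+\big(\tfrac12\eta E_1+\mu P\big)\delta^2+\tfrac13\mu\delta^3\big(P+\tfrac{13}{12}P^2\big).
\]
Since $P+\frac{13}{12}P^2\le\frac34k$, the cubic term is at most $\frac14(1-\eta)\mu\delta^2$. Altogether, $\Xi\le\delta^2\big(\eta C_0+(1-\eta)C_1\big)$, where
\begin{align*}
C_0&=\beta^2I_2(1)-k\cV_1+\tfrac12E_1+P(\mu-\sigma_1P),\\
C_1&=k^2I_1(1)-k(\sigma_1+P^2)+\mu(P+\tfrac14)-\sigma_1P^2 .
\end{align*}
By~\eqref{eq:c3} and~\eqref{eq:const}, $m_1P^4\le c\,\cV_1$. So $C_0\le0$ by~\eqref{eq:I}, \eqref{eq:taylor} and~\eqref{eq:const}. Next, \eqref{eq:taylor} and $m_1P^2\le\sigma_1$ give $\mu(P+\frac12)\le2\sigma_1P^2+\frac12\cV_1$. Using also~\eqref{eq:I}, $P^2\le\sigma_1/3$ and $2P\le\omega\le7$, we obtain
\[
\frac{C_1}{\sigma_1}\le\frac{P^3}{P+1/2}+\frac56-\frac k2\le\frac{\omega(\omega-7)(\omega+2)-14}{24(\omega+1)}<0 .
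\]
Thus $\Xi\le0$.\qed

\section{Proof of Lemma~\ref{lem:B}}\label{app:B}
Put $s:=w_1/(2P)\ge1$, $x:=1/P\le\frac27$ and $\nu:=\sqrt\mu$. By Lemma~\ref{lem:coef}, $\sigma_1\ge n_1(w_1-P)$ and $\nu\ge\frac12(w_1^2-\tau)\ge n_1-\frac12w_1$. Hence
\begin{equation}\label{eq:B0}
\sigma_1\ge s\,m_1P^2,\qquad\nu\ge2P^2,\qquad\nu\ge3m_1\ge21s,\qquad\tau\le m_1^2(1-1/s).
\end{equation}

\emph{Step 1: three integral estimates.}
From~\eqref{eq:f} we get $-\big(r^{-2}(v^2+nf^2)\big)'\ge(2m_1+2)v^2/r^3$. Therefore
\begin{equation}\label{eq:B1}
I\le\frac{P^2+n_1}{2m_1+2}\le\frac{\sigma_1}s\cdot\frac{3P+1}{4P(P+1)(2P+1)}\le\frac{\sigma_1}s\cdot\frac{3x^2}{8(1+x)} .
\end{equation}
Differentiating~\eqref{eq:f}, we find
\[
z''+mz'+nz=-m'z+(Pm'-n')f,\qquad z(1)=0,\quad z'(1)=-P^2 .
\]
By~\eqref{eq:c2} and $2P\le w\le w_1+1$, we have $|Pm'-n'|\le sP/r^2$.

Multiply the equation by $z/r$ and integrate by parts. The coefficient of $z^2/r$ becomes $n+\frac m{2r}+\frac1{r^2}+\frac{m'}2\ge\nu$. Hence
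\begin{equation}\label{eq:B2}
\nu N_0^2\le N_1^2+sJN_0 .
\end{equation}
Next multiply by $r^{-3/4}z'$. Since $n'\le0$ and $n\ge n_1/r$,
\[
\int_1^\infty\Big[\Big(w_1r+\frac{11}8\Big)\frac{z'^2}{r^{7/4}}+\frac{3n_1z^2}{8r^{11/4}}\Big]\dd r\le\frac{P^4}2+\int_1^\infty\frac{|zz'|}{r^{11/4}}\dd r+sJN_1 .
\]
As $w_1\ge7$, we have $(w_1r+\frac{11}8)r^{-3/4}\ge m_1+\frac38$. As $n_1\ge28$, we have $|zz'|\le\frac38n_1z^2+\frac1{24}z'^2$. Thus
\begin{equation}\label{eq:B3}
(m_1+\tfrac13)N_1^2\le\tfrac12P^4+sJN_1 .
\end{equation}

\emph{Step 2: normalization.}
From now on we divide $N_0^2$, $N_1^2$, $I$, $J^2$ and $\cC$ by $\sigma_1$ and keep the notation. Since $\mu\int_1^\infty f^2r\dd r\le\sigma_1$, we have $sJ\le w_1/(2\nu)\le\frac16$. By~\eqref{eq:B2} and~\eqref{eq:B3},
\begin{equation}\label{eq:B4}
N_0\le\frac{N_1}{\sqrt\nu}+\frac1{6\nu},\qquad N_1^2\le a^2+\frac{sJN_1}{m_1},\qquad a^2:=\frac{P^2}{2s\,m_1(m_1+\frac13)} .
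\end{equation}

\emph{Step 3: the term with tension.}
By~\eqref{eq:B4}, $m_1N_1\le m_1a+\frac16\le\frac12\sqrt\nu+\frac16$. Hence $m_1N_0\le\frac12+\frac1{6\sqrt\nu}+\frac1{18}<0.6$, and~\eqref{eq:B0} gives
\begin{equation}\label{eq:B5}
\tau N_0^2\le0.36\,(1-1/s).
\end{equation}

\emph{Step 4: the other terms.}
We have $\mu_*\le0.613\,\nu$, $P^2/(2\mu_*)\le0.41$ and $P\sqrt IN_0\le\frac P4I+\frac x2\nu N_0^2$. By~\eqref{eq:B2} and~\eqref{eq:B4},
\[
\nu N_0^2\le N_1^2+\frac{N_1}{6\sqrt\nu}+\frac1{36\nu}\le1.05\,N_1^2+\frac1{126\,s}.
\]
Consequently
\[
\cC-\tau N_0^2\le(2.644+0.525x)N_1^2+\Big(2.91+\frac1{4x}\Big)I-2J^2+\frac{0.006}s .
\]
Since $s/m_1\le\frac17$ and $\frac17JN_1\le\frac1{126}N_1^2+\frac9{14}J^2$, \eqref{eq:B4} gives $N_1^2\le1.008\,a^2+0.648\,J^2$. The resulting multiple of $J^2$ is absorbed by $-2J^2$. With $m_1\ge2P+1$ and~\eqref{eq:B1} we arrive at
\[
s\,(\cC-\tau N_0^2)\le\frac{1.008\,(2.644+0.525x)}{8(1+\frac x2)(1+\frac{2x}3)}+\frac{3x(0.25+2.91x)}{8(1+x)}+0.006 .
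\]
The right-hand side is convex on $[0,\frac27]$. Its values at the endpoints are less than $0.340$ and $0.356$. Thus $\cC-\tau N_0^2\le0.36/s$, and adding~\eqref{eq:B5} proves the lemma.\qed

\end{document}
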